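\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\begin{document}

\title{A globally convergent reconstruction procedure for an inverse scattering problem with incoherent phaseless data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At high frequencies the modulus of the field of a point source tends to the amplitude of geometrical optics. Klibanov and Romanov \cite{KR} recovered the refractive index from this amplitude after a linearization. The main novelty of this paper is a solution of the nonlinear 3-d problem. Suppose that sources and detectors lie on a sphere at least three times as large as the scatterer, and that there are no caustics in a slightly larger ball. Then the amplitude determines the index. The stability is Lipschitz, with an explicit constant which depends only on the three radii. The index is the limit of solutions of convex problems, and the convergence is geometric from every initial guess. No interference pattern is used. For the intensity at one large frequency $k$, or for light with an unknown spectrum above $k$, the error is $O(1/k)$. Uniqueness holds even against media with caustics. For weak scatterers, uniqueness and stability hold for every radius of the sphere.
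\end{abstract}

\textbf{AMS classification codes:} 35R30, 53C65, 78A46.

\section{Introduction}

Optical and X-ray detectors record the intensity of a wave and lose its phase. If the illumination has a broad spectrum, they lose the interference fringes as well. What remains is the pattern of bright and dark regions which the object creates by focusing and defocusing the rays. It is natural to ask whether this pattern determines the object.

Klibanov and Romanov \cite{KR} studied two Phaseless Inverse Scattering Problems (PISPs) for the equation $\Delta u+k^2n^2u=-\delta(x-y)$, with $x$ and $y$ on a sphere. In the first one the data are the modulus of the scattered field. Its oscillations in $k$ give the travel times, which leads to the Inverse Kinematic Problem. Uniqueness for that problem is known for regular geodesic lines \cite{MR}, and under a convexity condition \cite{SUV}. In the second one the data are $|u|$. As $k\to\infty$ they lose the travel times and tend to the amplitude $A(x,y)$, which measures the spreading of the rays. The recovery of $n$ from $A$ was carried out in \cite{KR} only after linearization at $n=1$.

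Later uniqueness theorems and reconstruction methods restore the phase from an interference pattern. They use the modulus of the scattered field on a frequency interval \cite{K,KR2}, superpositions of waves \cite{RY,SY}, known background scatterers \cite{N,AHN}, or a reference wave \cite{NS}. Methods which do work with ray intensities need something else. The transport of intensity equation \cite{T} requires a second detector surface, and quantitative shadowgraphy \cite{Ka} treats the object as a thin screen. To our knowledge, even uniqueness has remained open for the nonlinear problem with $A$ given on one surface.

We solve this problem under an explicit condition on the radii of the scatterer, of the measurement sphere, and of a ball which is free of caustics. Theorem 2 gives a globally convergent reconstruction procedure for noisy data. Theorem 3 gives uniqueness and Lipschitz stability. Their constants involve no bounds for $n$ or its derivatives. Theorem 4 applies the procedure to the Helmholtz equation.

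The starting point is classical. Santal\'o's formula and the minimality of geodesic lines allow one to compare the volumes of conformal metrics. This idea appears in Beurling's criterion for extremal length \cite{A} and in boundary rigidity \cite{C,CD}; see also the integral estimate of \cite{MR}. Our convex functional is the dual functional of congested transport \cite{CJS}. These tools apply when the Liouville measure of the rays is known in terms of their end points. In two dimensions this measure even gives the travel times \cite{O}. However, the Liouville density is proportional to $A^2$ multiplied by the cosines of the angles at which the ray crosses the sphere, and these angles are \emph{unknown}. The new element here is inequality (\ref{main}). It controls the error in the ray directions together with the error in the index, so that both can be found simultaneously.

Two things are not done. For strong scatterers and a sphere close to the scatterer, uniqueness remains open. Also, we do not discretize the convex problems; numerical methods for problems of this type can be found in \cite{BCPS}.

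Section 2 states the problems. Section 3 contains auxiliary results about geodesic lines. In section 4 we study a convex minimization problem, and in section 5 we use it to reconstruct $n$ from the amplitude. Section 6 treats arbitrary radii and media with caustics.

\section{Problem statement}

Fix $0<R<B$ and put
\[
\rho=R/B,\qquad \Omega=\{|z|<R\},\qquad Y_r=\{|z|\le r\},\qquad S=\{|z|=B\},
\]
where $z\in\mathbb R^3$. A \emph{trial index} is a continuous function $m>0$ on $\mathbb R^3$ which equals $1$ outside $\Omega$. A \emph{refractive index} is a trial index of class $C^\infty$. With $ds$ the Euclidean arc length, let
\[
L_m(\gamma)=\int_\gamma m\,ds,\qquad \tau_m(x,y)=\min L_m(\gamma).
\]
The minimum is taken over rectifiable curves from $y$ to $x$, and it is attained by the Arzel\`a--Ascoli theorem.

Geodesic lines of a refractive index $n$, that is, of the metric $n|dz|$, are straight outside $\Omega$. So once they leave a ball $Y_r$ with $r>R$, they never return. We call $n$ \emph{regular in $Y_r$} if any two points of $Y_r$ are joined by exactly one geodesic line and there are no conjugate points in $Y_r$. In this case every geodesic segment in $Y_r$ is a shortest curve. In particular, no geodesic line is trapped.

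\textbf{Assumption.} \emph{The refractive index $n$ is regular in $Y_{B+b}$ for some $b\ge0$.}

In \cite{KR} regularity is required in the whole space. We ask for it only in a ball, because by a theorem of Croke \cite{C} regularity in $\mathbb R^3$ forces $n\equiv1$.

Write $\tau=\tau_n$. For distinct $x,y\in S$ let $\Gamma(x,y)$ be the geodesic line from $y$ to $x$. Let $v$ and $w$ be its unit directions at $y$ and at $x$, and let
\[
c_y=-\langle v,y\rangle/B,\qquad c_x=\langle w,x\rangle/B
\]
be the cosines of the angles with the normals. For fixed $y$, the \emph{exit map} $v\mapsto x$ is a diffeomorphism of the open hemisphere of inward directions onto $S\setminus\{y\}$. The \emph{amplitude} $A(x,y)>0$ is defined by conservation of energy in ray tubes:
\begin{equation}\label{amp}
dv=a(x,y)\,c_x\,dS_x,\qquad a=(4\pi A)^2 .
\end{equation}
Here $dv$ is the element of solid angle. This is the amplitude of \cite[Theorem 1]{KR}, written in geodesic polar coordinates. For $n\equiv1$ it equals $(4\pi|x-y|)^{-1}$.

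A chord which misses $\Omega$ is a geodesic line and carries no information. We therefore use only the set
\[
W=\{(x,y)\in S\times S:\ [x,y]\cap\Omega\ne\varnothing\}.
\]
Integrals over $W$ are taken with respect to $dS_x\,dS_y$, and $\|\cdot\|$ is the norm of $L^2(W)$.

\textbf{The Amplitude Problem.} \emph{Given $A$ on $W$, find $n$.}

Let $u(x,k,y)$ be the solution of
\begin{equation}\label{helm}
\Delta u+k^2n^2(x)u=-\delta(x-y),\qquad \partial_ru+iku=o(r^{-1})\ \text{ as }r=|x|\to\infty .
\end{equation}

\textbf{The Incoherent PISP.} \emph{Let $\nu$ be an unknown probability measure on $[k_0,\infty)$, where $k_0\ge1$. Find an approximation of $n$ from the function}
\begin{equation}\label{inc}
A_\nu(x,y)=\Big(\int|u(x,k,y)|^2\,d\nu(k)\Big)^{1/2},\qquad (x,y)\in W .
\end{equation}

A point mass $\nu$ corresponds to measurements at a single frequency. Our condition on the radii is
\begin{equation}\label{q}
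q:=\frac{\rho}{1-\rho^2}\,\sqrt{\pi R\Big(\frac1{B-R}+\frac1b\Big)}<1 .
\end{equation}
Errors are measured by
\[
D(m,n)=\Big(\int_\Omega(m-n)^2(m+n)\,dz\Big)^{1/2}.
\]
If $n\ge1$, as in \cite{KR}, then $\|m-n\|_{L^2(\Omega)}\le D(m,n)$.

\textbf{Remark.} Condition (\ref{q}) holds whenever
\[
B\ge3R,\qquad b\ge 6R^3/B^2,
\]
since then $q^2\le\frac{81\pi}{64}\big(\frac1{18}+\frac16\big)=\frac{9\pi}{32}$. For $B=10R$, for example, caustics may come within $0.06R$ of the detectors. No closeness of $A$ to the amplitude of the vacuum is assumed.

\section{Auxiliary results about geodesic lines}

In sections 3--5 the Assumption is in force.

\subsection{Integrals along rays}

Put
\[
G=c_xc_y,\qquad \lambda=aG,\qquad If(x,y)=\int_{\Gamma(x,y)}f\,ds .
\]
By (\ref{amp}), $\lambda\,dS_x\,dS_y=c_y\,dv\,dS_y$. This is the Liouville measure of the rays.

\textbf{Lemma 1.} \emph{Let $f$ be continuous and vanish outside $\Omega$. Then}
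\begin{equation}\label{sant}
\int_W If\,\lambda=4\pi\int_\Omega fn^2\,dz,\qquad
\int_W (If)^2\lambda\le4\pi^2R\int_\Omega f^2n\,dz .
\end{equation}
\emph{For every trial index $m$ we have on $W$}
\begin{equation}\label{hle}
\tau_m-\tau\le\min\{I(m-n),\ \pi R\}.
\end{equation}

\textbf{Proof.} The ball $Y_B$ has a strictly convex boundary and no trapped geodesic lines. Santal\'o's formula \cite[Chapter 3]{PSU} then states that for continuous $F$
\[
\int_S\int_{\langle v,y\rangle<0}\Big(\int_\Gamma F\,n\,ds\Big)c_y\,dv\,dS_y=4\pi\int_{Y_B}F\,n^3\,dz .
\]
Take $F=f/n$. Since $If=0$ outside $W$, we obtain the identity in (\ref{sant}).

Let $(x,y)\in W$. Then $\Gamma(x,y)$ meets $\overline\Omega$, since otherwise it would be the chord. Its first and last points in $\overline\Omega$ are joined by an arc on $\partial\Omega$ of length at most $\pi R$, and on this arc $n=m=1$. As $\Gamma$ is shortest, its part between these points has $L_n\le\pi R$. By the Cauchy--Schwarz inequality, $(If)^2\le\pi R\,I(f^2/n)$. Integration against $\lambda$ gives the inequality in (\ref{sant}).

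Finally, $\tau_m\le L_m(\Gamma)=\tau+I(m-n)$. Replacing the middle part of $\Gamma$ by the arc gives $\tau_m\le\tau+\pi R$. $\square$

\subsection{Directions of shortest curves}

A trial index need not be smooth, and its shortest curves need not be unique. Their end directions are nevertheless well defined. Put $d=B-R$.

\textbf{Lemma 2.} \emph{Let $m$ be a trial index and $(x,y)\in W$. Every $L_m$-shortest curve from $y$ to $x$ begins and ends with straight segments of length $d$ which lie outside $\Omega$. Their directions $v'$ and $w'$ make angles of at most $\arcsin\rho$ with the inner normal at $y$ and the outer normal at $x$, respectively. The function $\tau_m$ is differentiable almost everywhere on $W$. At each point of differentiability all shortest curves have the same directions $v'=v_m$, $w'=w_m$, and the tangential parts of $v_m$ and $w_m$ are $-\nabla_y\tau_m$ and $\nabla_x\tau_m$.}

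Here and below, gradients in $x$ and $y$ are taken along $S$.

\textbf{Proof.} A shortest curve is straight while it is outside $\overline\Omega$. It meets $\overline\Omega$, since otherwise it would be the chord. So it begins with a segment from $y$ to $\overline\Omega$ and ends with a segment from $\overline\Omega$ to $x$. This proves the first two claims.

Since $m=1$ on $S$, the function $\tau_m$ is Lipschitz on $S\times S$, and Rademacher's theorem applies. Let $p=y+dv'/2$ and $p'=x-dw'/2$. For $(x',y')$ close to $(x,y)$,
\[
\tau_m(x',y')\le\tau_m(x,y)+|y'-p|-|y-p|+|x'-p'|-|x-p'| ,
\]
with equality at $(x,y)$. At a point of differentiability the two sides therefore have the same gradient. This identifies the tangential parts of $v'$ and $w'$, which determine these unit vectors. $\square$

Almost everywhere on $W$ define
\begin{equation}\label{Gm}
G_m=\sqrt{1-|\nabla_x\tau_m|^2}\,\sqrt{1-|\nabla_y\tau_m|^2},\qquad
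\Theta_m=\sqrt{|v_m-v|^2+|w_m-w|^2}.
\end{equation}
Thus $G_m$ is the product of the two cosines for the index $m$, and $G_n=G$. If two unit vectors $v_1,v_2$ make angles $\theta_1,\theta_2\le\arcsin\rho$ with a fixed direction, then $|v_1-v_2|\le2\rho$ and
\[
|\cos\theta_1-\cos\theta_2|=2\sin\frac{\theta_1+\theta_2}2\,\sin\frac{|\theta_1-\theta_2|}2\le\rho\,|v_1-v_2| .
\]
Consequently
\begin{equation}\label{Gest}
1-\rho^2\le G_m\le1,\qquad |G_m-G|\le\sqrt2\,\rho\,\Theta_m,\qquad \sqrt2\,\rho\,\Theta_m\le4\rho^2 .
\end{equation}

The next lemma is the only place where regularity outside $Y_B$ enters our estimates. It says that a curve which starts or ends in a wrong direction loses a definite amount of time. The proof is the familiar cutting of corners. Put
\[
\kappa=\frac{db}{d+b}.
\]

\textbf{Lemma 3.} \emph{Let $(x,y)\in W$. Let $\gamma$ be a shortest curve from $y$ to $x$ for some trial index, with end directions $v'$ and $w'$. Then}
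\begin{equation}\label{excess}
L_n(\gamma)\ge\tau(x,y)+\frac\kappa2\big(|v'-v|^2+|w'-w|^2\big).
\end{equation}

\textbf{Proof.} Prolong $\Gamma(x,y)$ to the points $y^*=y-bv$ and $x^*=x+bw$. They lie in $Y_{B+b}$, so the prolonged geodesic line is shortest and $\tau(x^*,y^*)=\tau(x,y)+2b$.

Let $p=y+dv'$ and $p'=x-dw'$. Both $y^*$ and $p$ lie in the half-space $\langle z,y\rangle\ge RB$, which misses $\Omega$. Hence $n=1$ on $[y^*,p]$, and likewise on $[p',x^*]$. Join $y^*$ to $x^*$ by these two segments and the part of $\gamma$ between $p$ and $p'$. This gives
\[
\tau(x,y)+2b\le L_n(\gamma)-2d+|bv+dv'|+|bw+dw'| .
\]
Now
\[
|bv+dv'|=\sqrt{(d+b)^2-db\,|v'-v|^2}\le d+b-\frac\kappa2|v'-v|^2,
\]
and the same holds for $w$ and $w'$. $\square$

\subsection{Connection with the problem (\protect\ref{helm})}

The following asymptotic formula is standard. It is used only in Theorem 4.

\textbf{Lemma 4.} \emph{Let $b>0$. There is a constant $C$, depending on $n$, $R$ and $B$, such that}
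\[
\big|u(x,k,y)-A(x,y)e^{-ik\tau(x,y)}\big|\le C/k\qquad\text{\emph{for all} }(x,y)\in W,\ k\ge1 .
\]

\textbf{Proof.} We recall the argument of \cite[section 3]{KR}, to make clear that regularity in a ball suffices. Let $U(x,t,y)$ be the forward fundamental solution of $n^2\partial_t^2-\Delta$, and let $(x,y)$ vary in the compact set $\overline W$.

Only one geodesic line in $\mathbb R^3$ joins $y$ to $x$. By propagation of singularities, $U$ is smooth for $t\ne\tau(x,y)$. There are no conjugate points on this line, so Hadamard's expansion gives $U=A\,\delta(t-\tau)+\widehat U$, where $\widehat U$ vanishes for $t<\tau$ and is smooth for $t\ge\tau$. Since no geodesic line is trapped, $U$ and $\partial_tU$ decay exponentially as $t\to\infty$, uniformly on compact sets, and $u=\int_0^\infty e^{-ikt}U\,dt$; see \cite[Chapters 9 and 10]{V}. One integration by parts in the integral of $\widehat U$ completes the proof. $\square$

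\section{Reconstruction via a convex minimization problem}

\subsection{The functional and the main inequality}

Let $\mathcal K$ be a convex set of trial indices which is compact in the uniform norm and contains $n$. For instance, one can take all trial indices with values in $[1/N,N]$ and Lipschitz constant at most $N$, where $N$ is large. The set $\mathcal K$ serves only to guarantee that minimizers exist. None of the constants below depends on it.

For $0\le\mu\in L^1(W)$ define
\begin{equation}\label{J}
J_\mu(m)=\frac{4\pi}3\int_\Omega m^3\,dz-\int_W\tau_m\,\mu,\qquad m\in\mathcal K .
\end{equation}
The travel time $\tau_m$ is a minimum of linear functions of $m$, hence concave in $m$. It is also continuous in $m$, because $m\le(1+\varepsilon)m'$ implies $\tau_m\le(1+\varepsilon)\tau_{m'}$. Thus $J_\mu$ is continuous and strictly convex on $\mathcal K$. We denote its unique minimizer by $M(\mu)$.

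\textbf{Lemma 5.} \emph{Let $m=M(\mu)$, and let $H$ be a measurable function on $W$ with $\tau_m-\tau\le H\le I(m-n)$. Then}
\begin{equation}\label{main}
4\pi D(m,n)^2+\frac\kappa2\int_W\Theta_m^2\,\mu\le\int_WH\,(\mu-\lambda).
\end{equation}

\textbf{Proof.} For $0<t<1$ let $m_t=(1-t)m+tn\in\mathcal K$. Fix a point $(x,y)\in W$ at which $\tau_m$ is differentiable. Let $\gamma_t$ be a shortest curve for $m_t$, with end directions $v'_t$ and $w'_t$. Since $\tau_{m_t}=(1-t)L_m(\gamma_t)+tL_n(\gamma_t)$ and $L_m(\gamma_t)\ge\tau_m$, Lemma 3 gives
\begin{equation}\label{quot}
\frac{\tau_{m_t}-\tau_m}t\ge\tau-\tau_m+\frac\kappa2\big(|v'_t-v|^2+|w'_t-w|^2\big).
\end{equation}
The curves $\gamma_t$ have bounded lengths. So every sequence $t\to0$ has a subsequence along which they converge uniformly, when parametrized proportionally to arc length. By lower semicontinuity of length, the limit is a shortest curve for $m$. Its end segments are the limits of those of $\gamma_t$. By Lemma 2, $v'_t\to v_m$ and $w'_t\to w_m$.

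By (\ref{quot}) the difference quotients are bounded below, uniformly on $W$. Divide the inequality $J_\mu(m_t)\ge J_\mu(m)$ by $t$ and apply Fatou's lemma. We obtain
\[
\int_W\Big(\tau-\tau_m+\frac\kappa2\Theta_m^2\Big)\mu\le4\pi\int_\Omega m^2(n-m)\,dz .
\]
Since $\tau_m-\tau\le H$, it follows that
\[
4\pi\int_\Omega m^2(m-n)\,dz+\frac\kappa2\int_W\Theta_m^2\,\mu\le\int_WH\mu .
\]
On the other hand, by (\ref{sant}),
\[
4\pi\int_\Omega n^2(m-n)\,dz=\int_WI(m-n)\,\lambda\ge\int_WH\lambda .
\]
Subtracting, we arrive at (\ref{main}). $\square$

By (\ref{hle}) we may take $H=\min\{I(m-n),\pi R\}$. Then $|H|\le|I(m-n)|$. With the notation $X=2\sqrt\pi\,D(m,n)$, the inequality in (\ref{sant}) shows that this function satisfies
\begin{equation}\label{Hest}
H\le\pi R,\qquad \|H\sqrt\lambda\|\le\sqrt{\pi R}\,X .
\end{equation}

\subsection{The case of a known Liouville density}

Let $\sigma=\sqrt\mu-\sqrt\lambda$, so that $\mu-\lambda=\sigma^2+2\sigma\sqrt\lambda$. By (\ref{main}) and (\ref{Hest}),
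\[
X^2\le\pi R\,\|\sigma\|^2+2\sqrt{\pi R}\,X\|\sigma\| .
\]
Solving this quadratic inequality, we obtain the following result.

\textbf{Theorem 1.} \emph{Let $B>R$ be arbitrary and let $n$ be regular in $Y_B$. Then $M(\lambda)=n$. Moreover, for every $0\le\mu\in L^1(W)$,}
\[
D(M(\mu),n)\le\frac{1+\sqrt2}2\,\sqrt R\ \big\|\sqrt\mu-\sqrt\lambda\big\| .
\]

The equality $M(\lambda)=n$ is a form of the classical argument described in section 1. Since $-\nabla_y\tau$ is the tangential part of $v$, we have $\lambda=|\det\nabla_x\nabla_y\tau|$. So when the travel times are known, as in the first problem of \cite{KR}, a single convex minimization replaces the linearization.

\section{Reconstruction from the amplitude}

\subsection{The iterative procedure}

In the Amplitude Problem we know the factor $a$ in $\lambda=aG$, but not the factor $G$. We take $G$ from the current approximation. Let $0\le\widetilde A\in L^2(W)$ be the measured amplitude. It may be noisy, and it need not be the amplitude of any medium. Put $\widetilde a=(4\pi\widetilde A)^2$. Choose any $m_0\in\mathcal K$ and define
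\begin{equation}\label{iter}
m_{j+1}=M\big(\widetilde a\,G_{m_j}\big),\qquad j=0,1,2,\dots
\end{equation}
Each step consists of computing (\ref{Gm}) and minimizing the strictly convex functional (\ref{J}). The iterates may have caustics.

\textbf{Theorem 2} (global convergence). \emph{Let $n$ satisfy the Assumption and let (\ref{q}) hold. Then for every $m_0\in\mathcal K$ and every $j\ge0$}
\begin{equation}\label{conv}
D(m_{j+1},n)\le8\pi\sqrt{\frac R{1-\rho^2}}\,\Big(\rho^2q^j\,\|\widetilde A\|+\frac2{1-q}\,\|\widetilde A-A\|\Big).
\end{equation}

\textbf{Proof.} Introduce the notation
\[
K=\sqrt{\frac{\pi R}{1-\rho^2}},\qquad \sigma=\sqrt{\widetilde a}-\sqrt a,\qquad \delta=\|\sigma\|=4\pi\|\widetilde A-A\|,
\]
\[
X=2\sqrt\pi\,D(m_{j+1},n),\qquad E_j=\sqrt2\,\rho\,\big\|\sqrt{\widetilde a}\,\Theta_{m_j}\big\| .
\]
Then (\ref{q}) reads $q^2=K^2\rho^2/\big(\kappa(1-\rho^2)\big)$.

Apply Lemma 5 with $\mu=\widetilde aG_{m_j}$ and $H=\min\{I(m_{j+1}-n),\pi R\}$. Since $G_{m_j}\ge1-\rho^2$, the left side of (\ref{main}) is at least
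\[
X^2+\frac{\kappa(1-\rho^2)}{4\rho^2}E_{j+1}^2=X^2+\frac{K^2}{4q^2}E_{j+1}^2 .
\]
To estimate the right side, write
\[
\mu-\lambda=(\sigma^2+2\sigma\sqrt a)\,G_{m_j}+a\,(G_{m_j}-G).
\]
By (\ref{Hest}) and (\ref{Gest}) we have $H\le K^2$ and $\|H\sqrt a\|\le KX$. Hence
\[
\int_WH\,(\sigma^2+2\sigma\sqrt a)\,G_{m_j}\le K^2\delta^2+2KX\delta .
\]
Next, by (\ref{Gest}) and $\sqrt a=\sqrt{\widetilde a}-\sigma$,
\[
\int_WH\,a\,(G_{m_j}-G)\le KX\cdot\sqrt2\,\rho\,\big\|\sqrt a\,\Theta_{m_j}\big\|\le KX\,(E_j+4\delta).
\]
Altogether,
\begin{equation}\label{rec}
X^2+\frac{K^2}{4q^2}E_{j+1}^2\le K^2\delta^2+KX\,(E_j+6\delta).
\end{equation}

The last term is at most $X^2+K^2(E_j+6\delta)^2/4$. Therefore
\[
E_{j+1}\le q\sqrt{4\delta^2+(E_j+6\delta)^2}\le q\,(E_j+8\delta),
\]
and by induction $E_j\le q^jE_0+8q\delta/(1-q)$. Dropping the term with $E_{j+1}$ in (\ref{rec}), we also find
\[
X\le K(E_j+7\delta)\le K\Big(q^jE_0+\frac{8\delta}{1-q}\Big).
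\]
By (\ref{Gest}), $E_0\le16\pi\rho^2\|\widetilde A\|$. This proves (\ref{conv}). $\square$

\subsection{Uniqueness and stability}

Let $\widetilde n$ be a second refractive index which is regular in $Y_B$, and let $\widetilde A$ be its amplitude. Take for $\mathcal K$ the segment with ends $n$ and $\widetilde n$. The Liouville density of $\widetilde n$ is $\widetilde aG_{\widetilde n}$. So Theorem 1, applied to $\widetilde n$, gives $M(\widetilde aG_{\widetilde n})=\widetilde n$. Thus the sequence (\ref{iter}) with $m_0=\widetilde n$ is constant. Letting $j\to\infty$ in (\ref{conv}), we obtain the following theorem.

\textbf{Theorem 3} (uniqueness and Lipschitz stability). \emph{Let $n$ satisfy the Assumption and let (\ref{q}) hold. Then for every refractive index $\widetilde n$ which is regular in $Y_B$}
\[
D(\widetilde n,n)\le\frac{16\pi}{1-q}\sqrt{\frac R{1-\rho^2}}\ \|\widetilde A-A\| .
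\]
\emph{In particular, $\widetilde A=A$ on $W$ implies $\widetilde n=n$.}

We now return to the Helmholtz equation. By Lemma 4 and the triangle inequality in $L^2(\nu)$, the data (\ref{inc}) satisfy $|A_\nu-A|\le C/k_0$ on $W$, whatever the spectrum $\nu$ is. Substituting this in (\ref{conv}), we solve the Incoherent PISP.

\textbf{Theorem 4} (reconstruction from intensities). \emph{Let $n$ satisfy the Assumption and let (\ref{q}) hold. Let $\widetilde A\ge0$ and $\|\widetilde A-A_\nu\|\le\varepsilon$. Then the iterates (\ref{iter}) satisfy}
\[
D(m_{j+1},n)\le C\big(q^j+\varepsilon+k_0^{-1}\big).
\]
\emph{The constant $C$ depends only on $n$, $R$, $B$ and $b$. It does not depend on $\nu$, $k_0$, $\mathcal K$ or $m_0$.}

\section{Two extensions of the uniqueness theorem}

\subsection{Weak scatterers and an arbitrary sphere}

The linearization in \cite{KR} concerns indices $n\ge1$ close to $1$, and any $B>R$. In that regime condition (\ref{q}) is not needed for the nonlinear problem either. The reason is that the contribution of the unknown cosines has a favourable sign.

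\textbf{Theorem 5.} \emph{For all $B>R$ there are $\varepsilon,C>0$ with the following property. Let $\|n-1\|_{C^4}\le\varepsilon$, and let $\widetilde n\ge1$ be any refractive index which is regular in $Y_B$. Then $D(\widetilde n,n)\le C\|\widetilde A-A\|$.}

\textbf{Proof.} Constants in this proof depend only on $R$ and $B$. For small $\varepsilon$ the Assumption holds with $b=B$. Put $h=\tau_{\widetilde n}-\tau$ and $\Theta=\Theta_{\widetilde n}$, and define $\sigma$ and $\delta$ as in the proof of Theorem 2. The function $h$ is smooth on $\overline W$ and vanishes on $\partial W$. By Lemma 2, $|\nabla h|\le\Theta$. Since $\tau_{\widetilde n}\ge|x-y|$ and $\tau\le|x-y|+2R\varepsilon$, and by (\ref{hle}),
\[
-2R\varepsilon\le h\le\pi R .
\]
As in subsection 5.2, $\widetilde n=M(\widetilde aG_{\widetilde n})$. Lemma 5 with $H=h$ gives
\begin{equation}\label{weak}
4\pi D(\widetilde n,n)^2+\frac{\kappa(1-\rho^2)}2\int_W\widetilde a\,\Theta^2\le\pi R\delta^2+2\delta\|h\sqrt a\|+\int_Wh\,a\,(G_{\widetilde n}-G).
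\end{equation}

The function $\sqrt{(1-|\xi|^2)(1-|\eta|^2)}$ is smooth for $|\xi|,|\eta|\le\rho$. It is concave there, being the geometric mean of two positive concave functions. By Taylor's formula,
\[
G_{\widetilde n}-G=-Z\cdot\nabla h+r,\qquad Z=\Big(\frac{c_y}{c_x}\nabla_x\tau,\ \frac{c_x}{c_y}\nabla_y\tau\Big),\qquad -C\Theta^2\le r\le0 .
\]
Hence $hr\le C\varepsilon\Theta^2$. Integration by parts on $W$ gives
\[
\int_Wh\,a\,(G_{\widetilde n}-G)\le\frac12\int_Wh^2\operatorname{div}(aZ)+C\varepsilon\int_Wa\,\Theta^2 .
\]

For $n\equiv1$ we have $c_x=c_y$ and $aZ=-\nabla|x-y|^{-1}$. A computation with the Laplace--Beltrami operator of $S\times S$ gives
\[
\operatorname{div}(aZ)=-\frac2{|x-y|^3}-\frac1{2B^2|x-y|}<0 .
\]
The functions $a$ and $\operatorname{div}(aZ)$ involve at most three derivatives of $\tau$. So they depend continuously, in $C(\overline W)$, on $n\in C^4$. For small $\varepsilon$ we thus have $a\le C$ and $\operatorname{div}(aZ)\le-2c_0$ with $c_0>0$.

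Finally, $a\le2\widetilde a+2\sigma^2$ and $\Theta$ is bounded. So for small $\varepsilon$ the term $C\varepsilon\int a\,\Theta^2$ is absorbed by the left side of (\ref{weak}), up to $C\delta^2$. What remains is
\[
4\pi D(\widetilde n,n)^2\le C\delta^2+C\delta\|h\|-c_0\|h\|^2\le C'\delta^2 .\qquad\square
\]

\subsection{Media with caustics}

We now show that the regularity of the second medium need not be assumed, since it can be read from the data. Let $\widetilde n$ be an arbitrary refractive index, possibly with caustics and trapped rays. For $y\in S$ let $V_y$ be the set of unit directions at $y$ which point at $\Omega$, and let $W_y=\{x:(x,y)\in W\}$.

If the geodesic line with initial direction $v$ returns to $S$, denote its exit point by $\widetilde x(v)$ and its exit cosine by $\widetilde c(v)$. The \emph{ray intensity} of the source $y$ is the measure $\widetilde P_y$ on $S$ defined by
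\[
\int_SF\,d\widetilde P_y=\int F(\widetilde x(v))\,\frac{dv}{\widetilde c(v)} .
\]
The integral on the right is over all returning directions in $V_y$. In other words, the intensities of all rays which reach a detector are added. For an index $n$ which is regular in $Y_B$, formula (\ref{amp}) shows that the ray intensity $P_y$ is the measure $a(x,y)\,dS_x$ on $W_y$.

\textbf{Theorem 6} (uniqueness). \emph{Let $n$ satisfy the Assumption and let (\ref{q}) hold. If an arbitrary refractive index $\widetilde n$ has $\widetilde P_y=P_y$ for all $y\in S$, then $\widetilde n=n$.}

\textbf{Proof.} It suffices to show that $\widetilde n$ is regular in $Y_B$. Then $\widetilde A=A$ on $W$, and Theorem 3 applies.

Fix $y$. Let $\mathcal V$ be the open hemisphere of inward directions, and let $\mathcal V_0\subset\mathcal V$ be the set of returning ones. Rays cross $S$ transversally. So $\mathcal V_0$ is open, and both $\widetilde x$ and the return time $T$ are smooth on it.

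For $v\notin V_y$ the ray is a chord along which $\widetilde n-1$ vanishes to infinite order. There $\widetilde x$ and its differential are the same as in the vacuum. For $v\in V_y\cap\mathcal V_0$ we have $\widetilde x(v)\in\overline{W_y}$, because $\widetilde P_y$ is carried by $W_y$. Such a $v$ is not a critical point of $\widetilde x$. Otherwise the disc of radius $r$ about $v$ would be mapped into a set of area $O(r^3)$ whose $\widetilde P_y$-measure is at least $cr^2$, whereas $P_y$ has a bounded density. Thus $\widetilde x:\mathcal V_0\to S\setminus\{y\}$ is a local diffeomorphism, and each point of $S\setminus\{y\}$ outside $\overline{W_y}$ has exactly one preimage.

Consider a lift to $\mathcal V_0$ of a smooth path in $S\setminus\{y\}$. The lift stays in a compact subset of $\mathcal V$. By the first variation formula $|dT|\le|d\widetilde x|$, so $T$ is bounded along it. A limit in $\mathcal V$ of directions with bounded return times belongs to $\mathcal V_0$. Hence lifts can be continued over the whole path, and $\widetilde x$ is a covering. It has one sheet, so it is a diffeomorphism. Lifting arcs of great circles issuing from $y$, we find $T\le\pi B$. Therefore $\mathcal V_0$ is closed in $\mathcal V$, and $\mathcal V_0=\mathcal V$.

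Next consider the unit tangent vectors whose geodesic lines have a point outside $\overline\Omega$. They form a nonempty open set, and we have just shown that these lines spend time at most $\pi B$ in $Y_B$. The complementary set is also open, since lines close to one which stays in $\overline\Omega$ remain in $Y_B$ for a longer time. By connectedness the complement is empty.

Hence every geodesic segment in $Y_B$ is a part of a geodesic line joining two points of $S$. The latter is the only geodesic line with these ends, so it is shortest. Its ends are not conjugate, because the exit map is a diffeomorphism. Consequently it contains no conjugate points, and each of its parts is the unique shortest curve between its ends. This means that $\widetilde n$ is regular in $Y_B$. $\square$

\end{document}
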